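\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb,amsthm}
\usepackage[cmex10]{amsmath}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{xrmk}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}_q}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\wt}{{\mathrm{wt}}}
\newcommand{\supp}{{\mathrm{Supp}}}
\newcommand{\epsi}{\epsilon}
\newcommand{\vepsi}{\underline{\epsilon}}
\newcommand{\cone}[1]{\C^{(#1)}_{\vepsi}}
\newcommand{\legn}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\begin{document}

\title{On the square-root bound for cyclic codes of composite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
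Xiong estimated the minimum distance $d$ of a cyclic code of length $nr$, $\gcd(n,r)=1$, in terms of its components of length $n$. For Ding's first construction of codes whose length is a product of two primes $n_1,n_2$, he obtained $d>\max\{\sqrt{n_1},\sqrt{n_2}\}$ and asked whether $d\ge\sqrt{n_1n_2}$. We strengthen his general theorem by using the components of both lengths together. For Ding's codes this gives $d>\frac12\sqrt{n_1n_2}$ in all cases. When both primes are large we prove $d\ge\lfloor\sqrt{n_1n_2}\rfloor$, which is attained infinitely often over every finite field. For such primes we also decide exactly when $d\ge\sqrt{n_1n_2}$, and we determine $d$ for the binary and ternary codes with $n_1<n_2\le1.3\,n_1$. Along the way we show that a quadratic residue code of prime length $p$ over any finite field satisfies $d^2+d\ge(3p+1)/2$.
\end{abstract}

\section{Introduction}\label{sec1}

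Quadratic residue codes of prime length $p$ have rate about $1/2$ and minimum distance $d_{p,q}>\sqrt p$ over the finite field $\F$. It is natural to look for analogues of composite length. Let $n_1,n_2$ be distinct odd primes modulo both of which $q$ is a quadratic residue. Ding \cite{Ding} gave three cyclotomic constructions, each producing eight cyclic codes of length $n_1n_2$ and dimension $(n_1n_2+1)/2$ over $\F$. The first one, whose codes we denote by $\cone{1}$, performed well in all of his examples:

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$(n_1,n_2,q)$ & $(7,17,2)$ & $(11,13,3)$ & $(5,7,4)$\\
\hline
$d(\cone{1})$, four codes each & $11,\ 12$ & $11,\ 12$ & $7,\ 8$\\
\hline
$\lfloor\sqrt{n_1n_2}\rfloor$ & $10$ & $11$ & $5$\\
\hline
\end{tabular}
\end{center}

As Ding pointed out, the classical proof of the square-root bound does not apply to these codes, even for odd-like words.

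The main theorem of Xiong \cite[Theorem 1]{Xiong} splits a cyclic code of length $nr$, $\gcd(n,r)=1$, into $r$ cyclic codes of length $n$. It bounds the minimum distance below by the least distance of a nonzero component, and by twice that number if some component vanishes. From it he deduced
\[d(\cone{1})>\max\{d_{n_1,q},d_{n_2,q}\}>\max\{\sqrt{n_1},\sqrt{n_2}\}.\]
He also introduced codes $\C_{\vepsi}$ of length $pr$ whose components are quadratic residue codes, and posed two problems: to improve his bound for $\C_{\vepsi}$, and to decide whether Ding's codes satisfy $d\ge\sqrt{n_1n_2}$. This line of work was continued in \cite{XZ}. A finer general estimate is Jensen's concatenation bound \cite{Jensen}, but when no component vanishes it cannot exceed the largest distance of a component. We know of no earlier bound of order $\sqrt{n_1n_2}$ for the family $\cone{1}$. The second example above shows that the inequality $d\ge\sqrt{n_1n_2}$ must have exceptions.

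In this paper we prove the following.
\begin{itemize}
\item A bound for all cyclic codes of length $nr$ which contains those of Xiong and Jensen and adds a term that is multiplicative in the two directions (Theorem \ref{thm:main} in Section \ref{sec2}).
\item The bound $d_{p,q}^2+d_{p,q}\ge(3p+1)/2$, and an uncertainty inequality for the pair of quadratic residue codes (Theorem \ref{thm:qr} in Section \ref{sec3}). For nonconstant $\vepsi$ we deduce $d(\C_{\vepsi})\ge\sqrt{3p+5}-2$ (Theorem \ref{thm:xiong}). The bound of \cite{Xiong} is $\min\{d_{p,q}+1,(\sqrt{8p+1}-1)/2\}$, so this answers the first problem.
\item The estimate $\frac12\sqrt{n_1n_2}<d(\cone{1})<n_1+n_2$ for all $n_1,n_2,q$ (Theorem \ref{thm:all} in Section \ref{sec4}).
\item For large $n_1,n_2$ and all $q$, the sharp bound $d(\cone{1})\ge\lfloor\sqrt{n_1n_2}\rfloor$, the full list of exceptions to $d\ge\sqrt{n_1n_2}$, and the exact minimum distance of infinitely many of the codes (Theorem \ref{thm:sharp}). This settles the second problem for $\cone{1}$ when both primes exceed an absolute constant, which we do not compute.
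\end{itemize}

For a recent account of lower bounds on $d_{p,2}$, see \cite{GL}. In characteristic two, point counts on hyperelliptic curves give other refinements of the square-root bound \cite{HV,Vol}, and we do not claim that our bound on $d_{p,q}$ is the best available there. Our proof works in every characteristic. It uses the polynomial method of R\'edei \cite{Redei} in the form developed in \cite{Blok,DSW}. Section \ref{sec5} lists two remaining questions.

\section{Cyclic codes of composite length}\label{sec2}

Let $n,r\ge2$ satisfy $\gcd(nr,q)=\gcd(n,r)=1$, and let $K$ be a finite extension of $\F$ containing a primitive $nr$-th root of unity $\theta$. We replace every code by its $K$-span. This does not change the minimum distance, as one sees by expanding a codeword in a basis of $K$ over $\F$.

Write $\theta^{-1}=\zeta_1\zeta_2$ with $\zeta_1,\zeta_2$ of orders $n,r$. By the Chinese Remainder Theorem a word of length $nr$ is an array $c(x,y)$, with rows indexed by $x\in\Z_n$ and columns by $y\in\Z_r$. Cyclic shifts are the translations of the array. We write $(u\otimes v)(x,y)=u(x)v(y)$, and $\delta_x$ is the unit vector at $x$. Put
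\[c_j(x)=\sum_y c(x,y)\zeta_2^{-jy},\quad c'_i(y)=\sum_x c(x,y)\zeta_1^{-ix},\quad \tilde c(i,j)=\sum_{x,y}c(x,y)\zeta_1^{-ix}\zeta_2^{-jy}.\]
The polynomial attached to $c$ takes the value $\tilde c(m,m)$ at $\theta^m$. So a cyclic code has the form
\[\C=\{c:\tilde c(i,j)=0\ \ \forall\,(i,j)\in Z\},\qquad Z\subset\Z_n\times\Z_r.\]
Its \emph{components} are the cyclic codes $\C_j=\{c_j:c\in\C\}$ of length $n$ and $\C'_i=\{c'_i:c\in\C\}$ of length $r$. Up to numbering, the $\C_j$ are the codes of \cite[Theorem 1]{Xiong}.

For a nonzero array $c$ we use the following notation throughout:
\begin{itemize}
\item $W=\wt(c)$;
\item $S$ is the set of indices of nonzero rows, and $s=|S|$;
\item $w$ is the least weight of a nonzero column;
\item for $x\in S$, $w(x)$ is the least weight of a column whose support contains $x$, and
\[\rho=\frac1s\sum_{x\in S}\left(1-\frac{w}{w(x)}\right)\in[0,1).\]
\end{itemize}
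The same quantities for the transposed array are $S',s',w',\rho'$. Thus there are $s'$ nonzero columns, and $w'$ is the least weight of a nonzero row.

\begin{defn}
Let $\C\ne0$. Its \emph{uncertainty constant} is
\[U(\C)=\min\Bigl\{\wt\Bigl(\sum_jv_j\Bigr)\cdot\Bigl|\bigcup_j\supp(v_j)\Bigr|:\ v_j\in\C_j,\ \sum_jv_j\ne0\Bigr\}.\]
For $\emptyset\ne A\subset\Z_r$, let $d_A$ be the minimum distance of the code spanned by the words $(\zeta_2^{jy})_{y\in\Z_r}$, $j\in A$. Put
\[J(\C)=\min_A\Bigl(d_A\max_{j\in A}d(\C_j)\Bigr),\]
where $A$ runs over the nonempty subsets of $\{j:\C_j\ne0\}$. Define $U'(\C)$ and $J'(\C)$ by exchanging the roles of $n$ and $r$.
\end{defn}

\begin{thm}\label{thm:main}
Let $\C\ne0$ be a cyclic code of length $nr$ and let $0\ne c\in\C$. Then the following statements and their transposes hold.
\begin{itemize}
\item[1)] $W\ge w's$ and $W\ge ws'+\rho\,w's$.
\item[2)] The columns of $c$ span the same space as the words $c_j\in\C_j$, all of which are supported in $S$. Moreover $w's\ge J(\C)$ and $ws\ge U(\C)$.
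\item[3)] $W^2\ge(ws)(w's')$, and
\[d(\C)\ge\max\left\{J(\C),\ J'(\C),\ \sqrt{U(\C)\,U'(\C)}\right\}.\]
\end{itemize}
\end{thm}

\begin{proof}
1). Each of the $s$ nonzero rows has at least $w'$ nonzero entries, so $W\ge w's$. Let $w_y$ be the weight of column $y$. The sum of $1-w/w_y$ over all $(x,y)\in\supp(c)$ is $W-ws'$. Row $x\in S$ contributes at least $w'(1-w/w(x))$ to this sum. Hence $W-ws'\ge\rho\,w's$.

2). Each $c_j$ is a combination of columns, and $c(\cdot,y)=r^{-1}\sum_j\zeta_2^{jy}c_j$. This gives the first assertion. Applying the formula to a column of weight $w$ gives $ws\ge U(\C)$. Let $A=\{j:c_j\ne0\}$. The same formula shows that $w'\ge d_A$, and for $j\in A$ we have $s\ge\wt(c_j)\ge d(\C_j)$. So $w's\ge J(\C)$.

3). Multiply $W\ge w's$ by $W\ge ws'$, and apply 2).
\end{proof}

\begin{xrmk}
The inequality $d(\C)\ge J(\C)$ is Jensen's bound \cite{Jensen}. It implies the lower bounds on $d(\C)$ in \cite[Theorem 1]{Xiong}, because $d_A\ge1$ always and $d_A\ge2$ for $A\ne\Z_r$. If no $\C_j$ is zero, then taking $A=\Z_r$ gives $J(\C)\le\max_jd(\C_j)$. The new term $\sqrt{UU'}$ is not obtained from a single component. Its proof is short, and the work lies in estimating $U$ and $U'$.
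\end{xrmk}

\section{Cyclic codes with quadratic residue components}\label{sec3}

In this section we assume that
\begin{itemize}
\item[3.1)] $n=p$ is an odd prime, $\chi=\legn{\cdot}{p}$ and $\chi(q)=1$;
\item[3.2)] $\zeta=\zeta_1$, and $\tilde u(i)=\sum_xu(x)\zeta^{-ix}$ for $u:\Fp\to K$.
\end{itemize}
For $\epsi=\pm1$ let $Q^\epsi$ be the span of the words $(\zeta^{ix})_{x\in\Fp}$ with $i=0$ or $\chi(i)=\epsi$. Equivalently, $u\in Q^\epsi$ if and only if $\tilde u(i)=0$ whenever $\chi(i)=-\epsi$. These are the two quadratic residue codes of dimension $(p+1)/2$, and both have minimum distance $d_{p,q}$. Equalities between signs are always meant in $\Z$, also when $q$ is even.

Let $\gamma_\epsi=\sum_{\chi(i)=\epsi}\zeta^i$ and $\gamma=\gamma_+-\gamma_-$. We use the classical identities
\begin{equation}\label{eq:gauss}
\gamma_++\gamma_-=-1,\quad \gamma_+\gamma_-=\frac{1-\chi(-1)p}{4},\quad \gamma^2=\chi(-1)p,\quad \sum_t\zeta^{at^2}=\chi(a)\gamma\ \ (a\ne0).
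\end{equation}
They hold in the ring of cyclotomic integers and therefore in $K$. In particular $\gamma_+\ne\gamma_-$.

\begin{defn}
A word $v:\Fp\to K$ \emph{splits on} a set $S\subset\Fp$ if $v=v^++v^-$, where $v^+\in Q^+$ and $v^-\in Q^-$ are both supported in $S$.
\end{defn}

If every component $\C_j$ of a code lies in $Q^+$ or in $Q^-$, then by Theorem \ref{thm:main} each column of a codeword splits on the set of nonzero rows.

\begin{thm}\label{thm:qr}
Assume 3.1) and 3.2).
\begin{itemize}
\item[1)] $d_{p,q}^2+d_{p,q}\ge(3p+1)/2$.
\item[2)] If a word $v$ of weight $w\ge1$ splits on a set of size $s$, then
\begin{equation}\label{eq:unc}
w\ge d_{p,q}\qquad\text{or}\qquad(w+1)(2s-w)\ge2p.
\end{equation}
In both cases $ws\ge\max\{pw/(w+1),(p+1)/2\}$.
\item[3)] If in 2) the coordinates of $v^+$ and those of $v^-$ both sum to zero, then $ws>p$.
\end{itemize}
\end{thm}

The proof needs two lemmas. The first follows Blokhuis' argument for blocking sets \cite{Blok}. The idea of exploiting a R\'edei polynomial with few distinct roots is taken from Di Benedetto, Solymosi and White \cite{DSW}, who used it for sets of fewer than $p$ points.

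\begin{lem}\label{lem:redei}
Let $\emptyset\ne A\subset\Fp$, and let $B\subset\Fp^2$ meet every line $y=ax+b$ with $a\in A$, $b\in\Fp$. Suppose that $B$ meets exactly $m$ vertical lines and contains none. Then $|B|+m\ge p+|A|+1$.
\end{lem}

\begin{proof}
Clearly $N:=|B|\ge p$. Dividing by $X^p-X$, write
\[\prod_{(x,y)\in B}(X+xY-y)=(X^p-X)F_1(X,Y)+F_0(X,Y),\]
where $\deg F_1\le N-p$, $\deg F_0\le N$ and $\deg_XF_0<p$. For $a\in A$ the polynomial $F_0(X,a)$ vanishes on $\Fp$, so it is zero. Hence $\prod_{a\in A}(Y-a)$ divides $F_0$. Taking homogeneous parts of degree $N$ and setting $Y=1$, we obtain
\[f:=\prod_{(x,y)\in B}(X+x)=X^pf_1+f_0,\qquad\deg f_1=N-p,\quad\deg f_0\le N-|A|.\]
The polynomial $f$ has $m$ distinct roots, with multiplicities between $1$ and $p-1$. Put
\[\Delta=f'f_1-ff_1'=f_0'f_1-f_0f_1'.\]
If $\Delta=0$, then $f'/f=f_1'/f_1$, so the multiplicities of each root in $f$ and in $f_1$ agree modulo $p$. This forces $f\mid f_1$, which is impossible. So $\Delta\ne0$. It is divisible by $\gcd(f,f')$, which has degree $N-m$. Therefore $N-m\le(N-|A|)+(N-p)-1$, as required.
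\end{proof}

Let $\PP=\Fp\cup\{\infty\}$. A word $u$, regarded as an element of $Q^\epsi$, is extended to $\hat u:\PP\to K$ by $\hat u(\infty)=\epsi\gamma p^{-1}\sum_xu(x)$. Let $\hat Q^\epsi$ be the extended code. For $\eta=\pm1$ define a space of functions on $\PP^2$ by
\[\M_\eta=\hat Q^+\otimes\hat Q^{\eta}+\hat Q^-\otimes\hat Q^{-\eta}.\]

\begin{lem}\label{lem:block}
\begin{itemize}
\item[1)] Let $\hat S\subset\PP$ with $|\hat S|\le p$, let $(x_0,y_0)\in\Omega\subset\hat S^2$, and put $\Omega_0=\{(x,y)\in\Omega:x\ne x_0,\ y\ne y_0\}$. Suppose that for $h\in\{1,2\}$ values of $\eta$ some $M\in\M_\eta$ is supported in $\Omega$ and has $M(x_0,y_0)\ne0$. Then
\[|\Omega_0|+|\hat S|-1\ge p+1+h(p-1)/2.\]
\item[2)] Let $S\subset\Fp$. A nonzero $M\in\M_\eta$ supported in $(S\cup\{\infty\})^2$ has at least $(3p+1)/2-2|S|$ nonzero entries in $\Fp^2$.
\end{itemize}
\end{lem}

\begin{proof}
1). We first recall the Gleason--Prange theorem \cite[Chapter 6]{HP}, with a proof to fix the signs. Define a monomial map $\tau$ by
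\[(\tau u)(x)=\chi(x)u(-1/x)\ \ (x\ne0,\infty),\qquad(\tau u)(0)=\chi(-1)u(\infty),\qquad(\tau u)(\infty)=u(0).\]
If $\chi(a)=\epsi$, then the words $f_t(x)=\zeta^{at^2x}$, $t\in\Fp$, span $Q^\epsi$, and
\[\sum_{k\in\Fp}\zeta^{2akt}\hat f_k=\epsi\gamma\,\tau\hat f_t.\]
At $x\ne0,\infty$ this follows by completing the square and using (\ref{eq:gauss}). At $0$ both sides are $p$ if $t=0$ and zero otherwise. At $\infty$ both are $\epsi\gamma$. So $\tau$ preserves $\hat Q^+$ and $\hat Q^-$. Translations preserve them too, and together these maps act transitively on $\PP$. Applying them separately in the two variables, we may assume that $x_0=y_0=\infty$. Then $\Omega_0\subset\Fp^2$ meets at most $|\hat S|-1$ vertical lines, each in fewer than $p$ points.

Next we claim that for $M\in\M_\eta$, $\chi(-a)=-\eta$ and $b\in\Fp$,
\begin{equation}\label{eq:line}
\sum_{x\in\Fp}M(x,ax+b)=\chi(-1)\eta\,M(\infty,\infty).
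\end{equation}
It suffices to take $M=\hat u\otimes\hat v$ with $u=(\zeta^{ix})\in Q^\epsi$ and $v=(\zeta^{jx})\in Q^{\epsi\eta}$. By the choice of $a$, we have $i+aj=0$ only if $i=j=0$. In that case both sides equal $p$, and otherwise both vanish.

By (\ref{eq:line}), $\Omega_0$ meets all lines of $h(p-1)/2$ different slopes. Now apply Lemma \ref{lem:redei}.

2). We may assume $|S|<p$. Take $\hat S=S\cup\{\infty\}$ and $\Omega=\supp(M)$. Choose $(x_0,y_0)\in\Omega$, with $x_0=\infty$ if this is possible. Then $\Omega_0$ has no point with $x=\infty$ and at most $|S|$ points with $y=\infty$. Apply 1) with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qr}]
1). Let $u\in Q^+$ have weight $d=d_{p,q}$ and let $\hat S=\supp(\hat u)$. By the Singleton bound, $|\hat S|\le d+1\le p$. Apply 1) of Lemma \ref{lem:block} to $\hat u\otimes\hat u\in\M_+$ and $\Omega=\hat S^2$. Since $|\Omega_0|=(|\hat S|-1)^2$, we get $d^2+d\ge(3p+1)/2$. In particular $d\ge2$ and $d^2\ge\frac23(d^2+d)>p$.

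2) and 3). Put $\hat v=\hat v^++\hat v^-$, $T=\supp(\hat v)$ and $\hat S=\supp(\hat v^+)\cup\supp(\hat v^-)$. If $T=\hat S$, then the support of $v$ contains those of $v^+$ and $v^-$. So $w\ge d$ and $ws\ge d^2>p$, and all assertions hold.

Suppose that $T\ne\hat S$, and let $t=|T|$, $m=|\hat S|$. We show that
\begin{equation}\label{eq:proj}
t(2m-t-1)\ge2p.
\end{equation}
As $1\le t<m$, the left side is at least $2m-2$, so we may assume $m\le p$. Consider
\[M_+=\hat v^+\otimes\hat v^+-\hat v^-\otimes\hat v^-\in\M_+,\qquad M_-=\hat v^+\otimes\hat v^--\hat v^-\otimes\hat v^+\in\M_-.\]
For $y\in\hat S\setminus T$ we have $\hat v^-(y)=-\hat v^+(y)\ne0$, and hence $M_\pm(x,y)=\pm\hat v(x)\hat v^+(y)$. Thus both functions are supported in $\Omega=\hat S^2\setminus(\hat S\setminus T)^2$, and both are nonzero at any $(x_0,y_0)\in T\times(\hat S\setminus T)$. For such a point,
\[|\Omega_0|+m-1=m(m-1)-(m-t)(m-t-1)=t(2m-t-1).\]
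So (\ref{eq:proj}) follows from Lemma \ref{lem:block} with $h=2$.

We have $m\le s+1$ and $t\le w+1\le s+1$, and $t(2s+1-t)$ is nondecreasing on the integers $t\le s+1$. Hence (\ref{eq:proj}) gives $(w+1)(2s-w)\ge2p$, that is,
\begin{equation}\label{eq:ws}
ws\ge\frac{pw}{w+1}+\frac{w^2}{2}.
\end{equation}
This proves 2). In the situation of 3) we have $\infty\notin\hat S$, so $t=w$ and $m\le s$, and (\ref{eq:proj}) gives $ws>p$.
\end{proof}

For $\vepsi\in\{\pm1\}^r$ with $\epsi_{qj}=\epsi_j$, Xiong's code $\C_{\vepsi}$ has $Z=\{(i,j):\chi(i)=\epsi_j\}$, so its components are $\C_j=Q^{-\epsi_j}$. The next theorem applies to it whenever $\vepsi$ is not constant.

\begin{thm}\label{thm:xiong}
Assume 3.1) and 3.2). Let $\C\ne0$ be a cyclic code of length $pr$. Suppose that every $\C_j$ lies in $Q^+$ or $Q^-$, and that both cases occur. Then $d(\C)\ge\sqrt{3p+5}-2$.
\end{thm}

\begin{proof}
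Let $0\ne c\in\C$. We must show that $W(W+4)\ge3p+1$.

If $s'=1$, then every $c_j$ is a nonzero multiple of the only nonzero column. This column lies in $Q^+\cap Q^-$, so it is constant and $W=p$. If $s'\ge2$ and $w\ge d_{p,q}$, then $W\ge2d_{p,q}>2\sqrt p$. Both cases give the claim, so we assume $s'\ge2$ and $w<d_{p,q}$.

If $s'\ge3$, then $w\le W/3$ and $s\le W$. By (\ref{eq:unc}) we have $(W/3+1)(5W/3)\ge2p$, so $W(W+3)\ge18p/5>3p+1$.

Let $s'=2$. The column space is spanned by components $c_j$. It has dimension two, since otherwise the columns would lie in $Q^+$ or $Q^-$, contrary to $w<d_{p,q}$. Choose a basis $u_1,u_2$ consisting of components. Then $M=\hat u_1\otimes\hat u_2-\hat u_2\otimes\hat u_1$ is a nonzero element of $\M_+$ or $\M_-$ supported in $(S\cup\{\infty\})^2$. On $\Fp^2$ it is a multiple of $v_1\otimes v_2-v_2\otimes v_1$, where $v_1,v_2$ are the two nonzero columns. So it has at most $2\wt(v_1)\wt(v_2)\le W^2/2$ nonzero entries there. Part 2) of Lemma \ref{lem:block} gives $W^2/2\ge(3p+1)/2-2W$.
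\end{proof}

For words of bounded weight, character sums give more than Theorem \ref{thm:qr}; compare \cite{HV} for the binary case. We use a standard consequence of Weil's bound \cite[Theorem 5.41]{LN}: for a set $T\subset\Fp$ of size $t$, each sign pattern $(\chi(z-x))_{x\in T}$ occurs for $2^{-t}p+O(t\sqrt p)$ values $z\notin T$, with an absolute implied constant.

\begin{lem}\label{lem:weil}
\begin{itemize}
\item[1)] If $\delta_x$ splits on $S$, then $\chi(z-x)$ is the same for all $z\notin S$.
\item[2)] Let $v_1,\ldots,v_k$ split on $S$, and let the union $T$ of their supports have size $t$. Suppose that each $\supp(v_i)$ contains a point $x_i$ outside the supports of $v_1,\ldots,v_{i-1}$. Then $|S|\ge(1-2^{-k})p-O(t2^t\sqrt p)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v=v^++v^-$ split on $S$ and let $z\notin S$. Then
\[\sum_{x\in\supp(v)}v(x)\gamma_{\chi(z-x)}=\sum_{\chi(i)=1}\zeta^{iz}\tilde v(i)=pv^+(z)-\sum_xv^+(x)=-\sum_xv^+(x),\]
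which does not depend on $z$. Since $\gamma_+\ne\gamma_-$, this proves 1). In 2), once the signs $\chi(z-x)$ are given for $x\in T\setminus\{x_1,\ldots,x_k\}$, the equations for $v_1,\ldots,v_k$ determine the signs at $x_1,\ldots,x_k$ one after another. So at most $2^{t-k}$ patterns occur for $z\notin S$.
\end{proof}

\section{The minimum distance of Ding's codes}\label{sec4}

In this section we assume that
\begin{itemize}
\item[4.1)] $\F$ has characteristic $\ell$;
\item[4.2)] $n=n_1$ and $r=n_2$ are distinct odd primes with $\legn{q}{n_1}=\legn{q}{n_2}=1$;
\item[4.3)] $\vepsi=(\epsi_1,\epsi_2,\epsi_3)\in\{\pm1\}^3$.
\end{itemize}
We write $Q_1^\pm$ and $Q_2^\pm$ for the quadratic residue codes defined with $\zeta_1$ and $\zeta_2$.

\subsection{Ding's first construction}

\begin{defn}[\cite{Ding}, in the notation of \cite{Xiong}]
The cyclic code $\cone{1}$ of length $n_1n_2$ has as zeros the $\theta^m$ for which one of the following holds:
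\[\legn{m}{n_1n_2}=\epsi_1;\qquad n_1\mid m\text{ and }\legn{m}{n_2}=\epsi_2;\qquad n_2\mid m\text{ and }\legn{m}{n_1}=\epsi_3.\]
\end{defn}

The congruences
\begin{equation}\label{eq:cong}
n_1\equiv\pm1\pmod{4\ell},\qquad n_2\equiv\pm1\pmod{4\ell}
\end{equation}
will play a special role. They follow from 4.2) when $q=2$ or $3$. We call $\cone{1}$ \emph{exceptional} if (\ref{eq:cong}) holds and $\epsi_1\epsi_2\epsi_3=\legn{-1}{n_1n_2}$, and we put
\[D_{\vepsi}=\begin{cases}(n_1+n_2)/2-1&\text{if $\cone{1}$ is exceptional,}\\(n_1+n_2)/2&\text{otherwise.}\end{cases}\]

\begin{thm}\label{thm:all}
Assume 4.1)--4.3).
\begin{itemize}
\item[i)] $\frac12\sqrt{(n_1+1)(n_2+1)}\le d(\cone{1})\le n_1+n_2-1$.
\item[ii)] If (\ref{eq:cong}) holds, then $d(\cone{1})\le D_{\vepsi}$.
\item[iii)] The subcode of dimension $(n_1-1)(n_2-1)/2$ formed by the words whose row and column sums all vanish has minimum distance greater than $\sqrt{n_1n_2}$.
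\end{itemize}
\end{thm}

\begin{thm}\label{thm:sharp}
There is an absolute constant $N_0$ such that, under 4.1)--4.3) and for $n_1,n_2\ge N_0$,
\begin{equation}\label{eq:sharp}
d(\cone{1})\ge\min\left\{D_{\vepsi},\ 1.01\sqrt{n_1n_2}\right\}.
\end{equation}
For such primes we have in particular:
\begin{itemize}
\item[i)] $d(\cone{1})\ge\lfloor\sqrt{n_1n_2}\rfloor$;
\item[ii)] $d(\cone{1})<\sqrt{n_1n_2}$ if and only if the code is exceptional and $|\sqrt{n_1}-\sqrt{n_2}|<\sqrt2$;
\item[iii)] if (\ref{eq:cong}) holds and $n_1<n_2\le1.3\,n_1$, then $d(\cone{1})=D_{\vepsi}$.
\end{itemize}
\end{thm}

Let $\chi_1,\chi_2$ be the Legendre symbols modulo $n_1,n_2$, redefined at zero by $\chi_1(0)=\epsi_1\epsi_2$ and $\chi_2(0)=\epsi_1\epsi_3$. The zero set of $\cone{1}$ then becomes
\[Z=\{(i,j)\ne(0,0):\chi_1(i)\chi_2(j)=\epsi_1\},\]
so that
\begin{equation}\label{eq:comp}
\C_j\subset Q_1^{-\epsi_1\chi_2(j)},\qquad\C'_i\subset Q_2^{-\epsi_1\chi_1(i)}.
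\end{equation}
Hence the columns of a codeword split on $S$ and its rows split on $S'$. Transposition gives a code of the same kind, with $n_1\leftrightarrow n_2$ and $\epsi_2\leftrightarrow\epsi_3$.

The upper bounds come from the \emph{cross word}
\[c^*=e_1\otimes\delta_0-\delta_0\otimes e_2,\qquad e_1(x)=\frac1{n_1}\sum_{\chi_1(i)=1}\zeta_1^{ix},\quad e_2(y)=\frac1{n_2}\sum_{\chi_2(j)=\epsi_1}\zeta_2^{jy}.\]

\begin{lem}\label{lem:cross}
\begin{itemize}
\item[1)] The words of $\cone{1}$ supported in the union of row $0$ and column $0$ are exactly the scalar multiples of $c^*$.
\item[2)] $D_{\vepsi}\le\wt(c^*)\le n_1+n_2-1$, and $\wt(c^*)=D_{\vepsi}$ if (\ref{eq:cong}) holds.
\end{itemize}
\end{lem}

\begin{proof}
1). With $[\cdot]$ denoting an indicator, the transform of $c^*$ is $[\chi_1(i)=1]-[\epsi_1\chi_2(j)=1]$. It vanishes on $Z$. Conversely, let $c=u\otimes\delta_0+\delta_0\otimes v$ be a codeword, so that $\tilde u(i)+\tilde v(j)=0$ on $Z$. Taking $j\ne0$, we see that $\tilde u(i)=\alpha_{\chi_1(i)}$ for two constants $\alpha_\pm$. Taking $i\ne0$, we then get $\tilde v(j)=-\alpha_{\epsi_1\chi_2(j)}$. Hence $c=(\alpha_+-\alpha_-)c^*$.

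2). Let $e$ be $e_1$ or $e_2$, let $p$ be its length, and put $\nu=\legn{-1}{p}$. Away from $0$, the word $pe$ takes the two distinct values $\gamma_\pm+\tilde e(0)$, each $(p-1)/2$ times. Since $\tilde e(0)\in\{0,1\}$, their product is $(1-\nu p)/4$ by (\ref{eq:gauss}). This vanishes in $K$ exactly when $p\equiv\pm1\pmod{4\ell}$. So $e$ has $(p-1)/2$ nonzero entries away from $0$ in that case, and $p-1$ otherwise. Therefore $\wt(c^*)\le n_1+n_2-1$, and $\wt(c^*)\ge(n_1+n_2)/2$ if (\ref{eq:cong}) fails.

If (\ref{eq:cong}) holds, then $c^*$ has $(n_1+n_2)/2-1$ nonzero entries away from $(0,0)$. With $\nu_k=\legn{-1}{n_k}$ we have $n_k\equiv\nu_k\pmod{4\ell}$, so in $K$
\[e_1(0)=\frac1{n_1}\cdot\frac{n_1+\epsi_1\epsi_2}{2}=[\nu_1\epsi_1\epsi_2=1],\qquad e_2(0)=\frac1{n_2}\cdot\frac{n_2+\epsi_3}{2}=[\nu_2\epsi_3=1].\]
Thus $c^*(0,0)=0$ if and only if $\epsi_1\epsi_2\epsi_3=\nu_1\nu_2$.
\end{proof}

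\begin{proof}[Proof of Theorem \ref{thm:all}]
By (\ref{eq:comp}) and 2) of Theorem \ref{thm:qr}, we have $U\ge(n_1+1)/2$ and $U'\ge(n_2+1)/2$. For the subcode in iii), every word of every component has coordinate sum zero, so 3) of Theorem \ref{thm:qr} gives $U>n_1$ and $U'>n_2$. The lower bounds now follow from Theorem \ref{thm:main}, and the upper bounds from Lemma \ref{lem:cross}.
\end{proof}

\begin{exam}
For $(n_1,n_2,q)=(7,17,2)$ and $(11,13,3)$, the cross word has weight $11$ if $\epsi_1\epsi_2\epsi_3=-1$ and weight $12$ otherwise. For $(5,7,4)$ the corresponding weights are $7$ and $8$. These are exactly the minimum distances computed by Ding and listed in Section \ref{sec1}.
\end{exam}

\subsection{Proof of Theorem \ref{thm:sharp}}

To get past $\sqrt{n_1n_2}$ we compose a codeword with its transpose. This is a matrix version of the product $c(x)c(x^u)$, which Ding \cite{Ding} applied to odd-like words.

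\begin{lem}\label{lem:compose}
Let $0\ne c\in\cone{1}$ with $s'\le(3n_2+1)/4$. For a real number $L\ge w$ let $S_0=\{x\in S:w(x)\le L\}$ and $m=|S_0|^2/n_1$. Then
\[W^2\ge n_1\left(1-\frac{2L^2}{n_1-1}-\frac1{\sqrt{2m}}\right)\left(\frac{3n_2+1}{2}-2s'\right).\]
\end{lem}

\begin{proof}
Choose $g(x)=ax+b$ uniformly among the $n_1(n_1-1)/2$ affine maps of $\Z_{n_1}$ for which $-a$ is a nonzero square. Put
\[G(y,z)=\sum_xc(x,y)\,c(g(x),z)=\frac1{n_1}\sum_i\zeta_1^{ib}c'_{-ai}(y)\,c'_i(z).\]
We have $\chi_1(-ai)=\chi_1(i)$ for all $i$, including $i=0$. So by (\ref{eq:comp}) the two factors in each term lie in the same code $Q_2^\pm$, and they are supported in $S'$. Extending them shows that $G$ is the restriction of an element of $\M_+$, for the prime $n_2$, which is supported in $(S'\cup\{\infty\})^2$. By 2) of Lemma \ref{lem:block}, either $G=0$ or $\wt(G)\ge(3n_2+1)/2-2s'$.

If $r_x$ is the weight of row $x$, then $\wt(G)\le\sum_xr_xr_{g(x)}$, and this sum has mean $W^2/n_1$. With $\pi=\Pr(G=0)$ we conclude that
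\begin{equation}\label{eq:pi}
W^2\ge n_1(1-\pi)\left(\frac{3n_2+1}{2}-2s'\right).
\end{equation}

It remains to bound $\pi$. For each $x\in S_0$ fix a column $y_x$ whose support $T_x$ contains $x$ and has size at most $L$. Define
\begin{align*}
N_1&=\#\{x\in S_0:g(x)\in S_0\},\\
N_2&=\#\{(x,x'):x\in S_0,\ g(x)\in S_0,\ x'\in T_x\setminus\{x\},\ g(x')\in T_{g(x)}\}.
\end{align*}
If $x$ is counted by $N_1$, then the sum defining $G(y_x,y_{g(x)})$ has a nonzero term at $x$. If $G=0$, it must have a second nonzero term. Hence $G=0$ implies $N_1\le N_2$. An affine map is determined by its values at two points, so
\[\E N_2\le\frac{2|S_0|^2L^2}{n_1(n_1-1)}=\frac{2mL^2}{n_1-1}.\]
For each fixed $a\ne0$ the mean of $N_1$ over $b$ is $m$. Over the full affine group, the mean of $N_1(N_1-1)$ is $|S_0|^2(|S_0|-1)^2/(n_1(n_1-1))\le m^2$, so the mean of $(N_1-m)^2$ is at most $m$. Our maps form half of that group, whence $\E(N_1-m)^2\le2m$. Let $I$ be the indicator of the event $G=0$. By the Cauchy--Schwarz inequality,
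\[m\pi=\E(N_1I)-\E\bigl((N_1-m)(I-\tfrac12)\bigr)\le\frac{2mL^2}{n_1-1}+\frac{\sqrt{2m}}{2}.\]
Inserting this in (\ref{eq:pi}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\kappa=1.01$. We claim that for large $n_1,n_2$, every nonzero codeword with
\begin{equation}\label{eq:small}
W\le\kappa\sqrt{n_1n_2}\qquad\text{and}\qquad W<(n_1+n_2)/2
\end{equation}
is supported in the union of one row and one column. By Lemma \ref{lem:cross}, such a word is a multiple of a cyclic shift of $c^*$ and has weight at least $D_{\vepsi}$. So the claim implies (\ref{eq:sharp}).

Suppose that there is a sequence of counterexamples with $n_1,n_2\to\infty$; here $q$ and $\vepsi$ may vary. After passing to a subsequence, we may assume that $s/n_1\to\sigma$ and $s'/n_2\to\sigma'$, and that each of $w,w'$ is constant or tends to infinity. All statements below refer to terms far enough along the sequence. By Theorems \ref{thm:main} and \ref{thm:qr},
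\begin{equation}\label{eq:basic}
ws\ge\frac{n_1w}{w+1},\qquad w's'\ge\frac{n_2w'}{w'+1},\qquad(ws)(w's')\le W^2\le\kappa^2n_1n_2.
\end{equation}

\emph{Case 1: $w$ is constant and $\sigma<1$, or $w'$ is constant and $\sigma'<1$.} By symmetry assume the former. For each fixed integer $L$, the number of $x\in S$ with $w(x)\le L$ is bounded. Indeed, if there are at least $kL$ such $x$, we can choose $k$ columns of weight at most $L$, each meeting a row missed by the earlier ones. If this happened infinitely often for every $k$, Lemma \ref{lem:weil} would give $\sigma\ge1-2^{-k}$ for every $k$.

As $s\to\infty$, it follows that $\rho\to1$. Part 1) of Theorem \ref{thm:main} now gives
\[W^2\ge(ws'+\rho\,w's)^2\ge(4-o(1))(ws)(w's').\]
If $w\ge2$ or $w'\ge2$, the right side is at least $(4/3-o(1))n_1n_2$ by (\ref{eq:basic}), which is too large. So $w=w'=1$. Theorem \ref{thm:qr} gives $s\ge(n_1+1)/2$ and $s'\ge(n_2+1)/2$. Since $4\sigma\sigma'\le\kappa^2$, we get $\sigma,\sigma'\le\kappa^2/2<3/4$.

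Choose a column with support $\{x_0\}$ and a row with support $\{y_0\}$. By Lemma \ref{lem:weil} with $k=2$, every nonzero column of weight at most two has support $\{x_0\}$, and every nonzero row of weight at most two has support $\{y_0\}$.

Consider the bipartite graph on $S\sqcup S'$ whose edges are the points of $\supp(c)$. By (\ref{eq:small}) it has $W\le(n_1+n_2)/2-1\le s+s'-2$ edges. A connected component containing neither $x_0$ nor $y_0$ has all degrees at least three, so it has more edges than vertices. Hence there are exactly two components, both trees, one containing $x_0$ and the other $y_0$. Every leaf of the first tree is adjacent to $x_0$, so this tree is a star with centre $x_0$. Likewise the second is a star with centre $y_0$. Thus $c$ is supported in row $x_0$ and column $y_0$, a contradiction.

\emph{Estimates for the remaining cases.} If Case 1 does not occur, then $w\to\infty$ or $\sigma=1$, and also $w'\to\infty$ or $\sigma'=1$. With (\ref{eq:basic}) this gives
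\begin{equation}\label{eq:near}
1-o(1)\le\frac{ws}{n_1}\le\kappa^2+o(1),\qquad1-o(1)\le\frac{w's'}{n_2}\le\kappa^2+o(1).
\end{equation}
Put $\beta=w's/W\le1$. By Theorem \ref{thm:main} we have $ws'/W\le1-\rho\beta$, so
\[\beta(1-\rho\beta)\ge\frac{(ws)(w's')}{W^2}\ge\kappa^{-2}-o(1)>0.98.\]
As $\beta(1-0.02\beta)\le0.98$ on $[0,1]$, we obtain $\rho<0.02$. Let $S_0=\{x\in S:w(x)\le5w/4\}$. Each $x\in S\setminus S_0$ contributes more than $1/5$ to $\rho s$. Therefore
\begin{equation}\label{eq:s0}
|S_0|>0.9\,s.
\end{equation}
The same holds for the transposed array.

\emph{Case 2: Case 1 does not occur, and $w,w'$ are both constant.} Then $\sigma=\sigma'=1$, and (\ref{eq:near}) forces $w=w'=1$. So $\delta_x$ splits on $S$ for every $x\in S_0$, and $|S_0|>n_1/2$. Suppose that there are two distinct $z_1,z_2\notin S$. By 1) of Lemma \ref{lem:weil}, $(z_1-x)/(z_2-x)$ is a nonzero square for every $x\in S_0$. These quotients are distinct, and there are only $(n_1-1)/2$ nonzero squares. So $s\ge n_1-1$, and likewise $s'\ge n_2-1$. Then $W\ge\max\{n_1,n_2\}-1\ge(n_1+n_2)/2$, contrary to (\ref{eq:small}).

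\emph{Case 3: Case 1 does not occur, and one of $w,w'$ tends to infinity.} By symmetry assume $w'\to\infty$. Then $s'=o(n_2)$ by (\ref{eq:near}). We also have
\begin{equation}\label{eq:w}
w^2/n_1\le2(\kappa^2-1)+o(1)=0.0402+o(1).
\end{equation}
This is clear if $w$ is constant, so let $w\to\infty$. If $w\ge d_{n_1,q}$, then 1) of Theorem \ref{thm:qr} gives $ws\ge w^2\ge(3/2-o(1))n_1$, contrary to (\ref{eq:near}). So (\ref{eq:ws}) holds with $p=n_1$, and together with (\ref{eq:near}) it yields (\ref{eq:w}).

Apply Lemma \ref{lem:compose} with $L=5w/4$. By (\ref{eq:near}), (\ref{eq:s0}) and (\ref{eq:w}),
\[\frac{2L^2}{n_1-1}<0.13,\qquad m\ge0.81\left(\frac{ws}{n_1}\right)^2\frac{n_1}{w^2}>20,\qquad\frac1{\sqrt{2m}}<0.16.\]
Hence $W^2\ge0.71\,(3/2-o(1))\,n_1n_2>1.06\,n_1n_2$. This contradicts (\ref{eq:small}), and the claim is proved.

Finally we deduce i)--iii). The integer $(n_1+n_2)/2$ exceeds $\sqrt{n_1n_2}$, so $D_{\vepsi}\ge\lfloor\sqrt{n_1n_2}\rfloor$, which gives i). The inequality $D_{\vepsi}<\sqrt{n_1n_2}$ holds exactly when the code is exceptional and $(\sqrt{n_1}-\sqrt{n_2})^2<2$. With (\ref{eq:sharp}) and ii) of Theorem \ref{thm:all}, this gives ii). For $n_1<n_2\le1.3\,n_1$ we have $(n_1+n_2)/2<1.01\sqrt{n_1n_2}$, and iii) follows in the same way.
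\end{proof}

\begin{xrmk}
For every $q$, equality holds infinitely often in i) of Theorem \ref{thm:sharp}. By quadratic reciprocity, $q$ is a square modulo every prime congruent to $\pm1$ modulo $4\ell$. The reciprocals of these primes have a divergent sum, so infinitely many consecutive ones satisfy $|\sqrt{n_1}-\sqrt{n_2}|<\sqrt2$. Each such pair has four exceptional codes.
\end{xrmk}

\subsection{Ding's second and third constructions}

The code $\cone{2}$ is defined like $\cone{1}$, except that for $m$ prime to $n_1n_2$ the condition is $\legn{m}{n_1}=\epsi_1$. Its minimum distance is $d_{n_1,q}+1$ when $\epsi_1=\epsi_3$ \cite[Theorem 5]{Xiong}. Xiong's second problem also concerns the case $\epsi_1\ne\epsi_3$, where we have
\[\sqrt{3n_1+5}-2\le d(\cone{2})\le n_1+3.\]
The lower bound follows from Theorem \ref{thm:xiong}, since $\C_0=Q_1^{-\epsi_3}$ and $\C_j\subset Q_1^{-\epsi_1}$ for $j\ne0$. The upper bound is elementary. The code contains $u\otimes(\delta_0-\delta_1)$ for every $u\in Q_1^{-\epsi_1}$ with coordinate sum zero, and by the Singleton bound some such $u\ne0$ has weight at most $(n_1+3)/2$. So $d(\cone{2})<\sqrt{n_1n_2}$ whenever $n_2>n_1+9$. Exchanging $n_1$ and $n_2$ gives the corresponding statements for the third construction.

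\section{Conclusion}\label{sec5}

Using rows and columns together reduces the estimation of the minimum distance of a cyclic code of length $nr$ to uncertainty inequalities in lengths $n$ and $r$ (Theorem \ref{thm:main}). We proved such an inequality for quadratic residue codes (Theorem \ref{thm:qr}) and applied it to the codes of Xiong and Ding (Theorems \ref{thm:xiong}--\ref{thm:sharp}). The convolutional codes of \cite[Section V]{Xiong} have free distance at least the minimum distance of the underlying cyclic code, so our lower bounds hold for them as well. Two questions remain.
\begin{itemize}
\item[(1)] Is $d(\cone{1})\ge\lfloor\sqrt{n_1n_2}\rfloor$ for all pairs of primes? When one of them is below $N_0$, Theorem \ref{thm:all} gives only about half of this.
\item[(2)] For which ratios $n_2/n_1$ is the cross word of minimum weight? It is so in all three of Ding's examples, including one where (\ref{eq:cong}) fails and one where the ratio exceeds $2$.
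\end{itemize}

\begin{thebibliography}{99}

\bibitem{Blok} A. Blokhuis, ``On the size of a blocking set in $PG(2,p)$,'' \emph{Combinatorica}, vol. 14, pp. 111--114, 1994.

\bibitem{DSW} D. Di Benedetto, J. Solymosi and E. P. White, ``On the directions determined by a Cartesian product in an affine Galois plane,'' \emph{Combinatorica}, vol. 41, 2021; arXiv:2001.06994.

\bibitem{Ding} C. Ding, ``Cyclotomic constructions of cyclic codes with length being the product of two primes,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012; arXiv:1111.2991.

\bibitem{GL} P. Gaborit and P. Lebacque, ``A polynomial-time decoding algorithm up to half the square-root bound for quadratic residue and generalized quadratic residue codes,'' arXiv:2611.21888, 2026.

\bibitem{HV} T. Helleseth and J. F. Voloch, ``Double circulant quadratic residue codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 50, 2004.

\bibitem{HP} W. C. Huffman and V. Pless, \emph{Fundamentals of Error-Correcting Codes}. Cambridge University Press, 2003.

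\bibitem{Jensen} J. M. Jensen, ``The concatenated structure of cyclic and Abelian codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, pp. 788--793, 1985.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge University Press, 1997.

\bibitem{Redei} L. R\'edei, \emph{Lacunary Polynomials over Finite Fields}. North-Holland, 1973.

\bibitem{Vol} J. F. Voloch, ``Asymptotics of the minimal distance of quadratic residue codes,'' preprint.

\bibitem{Xiong} M. Xiong, ``On cyclic codes of composite length and the minimal distance,'' arXiv:1703.10758, 2017; journal version in \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018. Theorem and section numbers refer to the arXiv version.

\bibitem{XZ} M. Xiong and A. Zhang, ``On cyclic codes of composite length and the minimum distance II,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021.

\end{thebibliography}

\end{document}
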